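\documentclass{article}
\usepackage{times}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\mus}{\overset{\curvearrowleft}{\mu}{}^{\star}}
\newcommand{\rev}{{}^{\curvearrowleft}}
\newcommand{\nxt}{{\oplus}}
\newcommand{\prv}{{\ominus}}
\newcommand{\rfm}{\rho^\forall_M}
\newcommand{\Op}{\mathit{Op}}
\newcommand{\op}{\mathit{op}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\Lang}{\mathfrak{L}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\ddef}{\hfill$\Box$}
\DeclareMathOperator{\Shell}{Shell}
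\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{\bf\Large A Short Proof of the Incompleteness\\ of States w.r.t.\ Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giacobazzi and Ranzato proved that the state-based semantics of Cousot and
Cousot's $\mus$-calculus can be made complete for the trace-based semantics
only in degenerate ways: a complete refinement must represent every set of
traces of the model and of its reversal, and a complete abstraction carries no
information. This paper gives a one-page proof of their theorem from the
definitions. It uses no construction of complete shells or cores, no fixpoint
transfer theorem, and no assumption of monotonicity or continuity. The same
argument shows that the complete shell for negation exists, which corrects a
side result of the original paper, and that with unrestricted quantification
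the calculus has exactly two complete abstract domains.
\end{abstract}

\section{Introduction}

A temporal formula describes a set of traces, whereas a model checker usually
computes with sets of states. Cousot and Cousot \cite{CC00} related the two
views by abstract interpretation \cite{CC77,CC79}, for a past- and future-time
language called the $\mus$-calculus. They observed that the passage to states
is \emph{incomplete}: evaluating a formula on states, one connective at a
time, may give less than evaluating it on traces and passing to states at the
end. Giacobazzi and Ranzato \cite{GR06}, extending the conference papers
\cite{Ran01,GR02}, showed that adding or removing information cures this only
by going back to traces or by giving up all information. Our aim is a simpler
proof of their theorem.

\paragraph*{The Scenario.}
A model is a set $M$ of traces, and $M^*$ is the union of $M$ and its time
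reversal. Sets of states form an abstract domain $\rfm$ of sets of traces. Its
\emph{complete shell} is its most abstract complete refinement, and its
\emph{complete core} is its most concrete complete abstraction. The main
theorem of \cite{GR06} concerns the language $\Lang_\TT$, which is the
$\mus$-calculus with quantifiers ranging over fixed subsets of $M^*$. It states
that
\[
\Core_{\Lang_\TT}(\rfm)=\lambda X.\varnothing,
\qquad\qquad
\Shell_{\Lang_\TT}(\rfm)=\lambda X.X\cap M^*.
\eqno(*)
\]

\paragraph*{Complete Core and Shell.}
The proof of $(*)$ in \cite{GR06}\footnote{Numbered references are to the
arXiv version of \cite{GR06}.} has three stages. Cores and shells for single
connectives are computed first, mostly by the iterative construction of
Giacobazzi, Ranzato and Scozzari \cite{GRS00}. They are then combined
(Theorem~3.23). Finally, the result is lifted to formulae by fixpoint transfer
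theorems, which need monotonicity and a chain or co-continuity condition
(Theorem~4.1). Two direct arguments are also given there, one for the core for
negation (Theorem~3.3) and one, due to an anonymous referee, for the shell for
disjunction (Lemma~3.22). Even with these shortcuts, the proof relies on
\cite{GRS00} for time reversal and on the transfer theorems for fixpoints. We
know of no later simplification.

\paragraph*{Main Results.}
We derive $(*)$ from two observations.
\begin{itemize}
\item[(1)] A domain that is complete for negation or for disjunction is the
  full powerset $\wp(N)$ of some set $N$ of traces (Lemma~\ref{single}). This
  gives the core and the minimality of the shell together.
\item[(2)] No connective carries information between $M^*$ and its complement.
  The trace semantics is therefore a product of two semantics, and fixpoints in
  a product are taken componentwise (Lemma~\ref{split}). This gives the
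  completeness of the shell.
\end{itemize}
Section~\ref{main} contains the whole proof, which also applies to fragments
of the calculus. Section~\ref{more} is not needed for $(*)$. It recovers the
cores and shells of \cite{GR06} for single connectives, corrects the statement
made there about the shell for negation, and treats unrestricted
quantification.

The ingredients have precedents. The disjunction case of (1) is the referee's
lemma, applied to a single trace, and behind (1) lies the classical fact that
a congruence of a Boolean algebra is determined by the class of $0$. The
product in (2) is the invariance of modal logic under disjoint unions
\cite[Chapters~2 and~5]{BRV01}, and its first component, for single
connectives, is checked in \cite[Theorem~3.23]{GR06}. What we add is that these
two observations suffice, so that the general theory and the separate
computations of shells and cores can be dropped.

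\section{Abstract interpretation and model checking}

This section contains only definitions, taken from \cite{CC00,GR06}.

\subsection{Traces and connectives}

Fix a nonempty set $\bS$ of states. A \emph{trace} is a pair
$\tuple{i,\sigma}$ with $i\in\bZ$ and $\sigma:\bZ\to\bS$, and its present
state is $\sigma_i$. Let $\bT$ be the set of all traces. For $X\subseteq\bT$
and $s\in\bS$, put $X_{\downarrow s}=\{\tuple{i,\sigma}\in X\mid\sigma_i=s\}$.
We identify each connective with its operation on $\wp(\bT)$. The constants
are $\{\tuple{i,\sigma}\mid\sigma_i\in S\}$ for $S\subseteq\bS$ and
$\{\tuple{i,\sigma}\mid(\sigma_i,\sigma_{i+1})\in R\}$ for $R\subseteq\bS^2$.
The other connectives are union $\cup$, complement $\neg$, and
\begin{align*}
\nxt X&=\{\tuple{i-1,\sigma}\mid\tuple{i,\sigma}\in X\}
  &&\text{(next-time),}\\
\rev X&=\{\tuple{-i,\lambda k.\sigma_{-k}}\mid\tuple{i,\sigma}\in X\}
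  &&\text{(time reversal),}\\
\forall(Q,X)&=\{\tuple{i,\sigma}\in Q\mid Q_{\downarrow\sigma_i}\subseteq X\}
  &&\text{(quantification).}
\end{align*}
Both $\nxt$ and $\rev$ take images under a permutation of $\bT$. The inverse of
$\nxt$ is written $\prv$, and $\rev$ is its own inverse.

Throughout, $M\subseteq\bT$ is a model that satisfies Hypothesis~2.6 of
\cite{GR06}, namely:

\begin{hypothesis}\label{hyp}
(i) $|M_{\downarrow s}|>1$ for all $s\in\bS$; (ii) $\nxt M=M$ and
$\nxt(\rev M)=\rev M$. \ddef
\end{hypothesis}

Put $M^*=M\cup\rev M$. The set $\TT$ consists of the constants, $\cup$,
$\neg$, $\nxt$, $\rev$, and the unary connectives $\lambda X.\forall(Q,X)$ with
$Q\subseteq M^*$. We call $Q$ the \emph{guard} of such a connective.

\subsection{Abstract domains and completeness}

An \emph{abstract domain} is an upper closure operator on
$\tuple{\wp(\bT),\supseteq}$, that is, a monotone idempotent map $\rho$ with
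$\rho(X)\subseteq X$. As usual, $\rho$ is identified with its family of
fixpoints. Thus a domain is a family of sets of traces closed under arbitrary
unions, and $\rho(X)$ is its largest member contained in $X$. When
$\rho\subseteq\eta$ as families, $\eta$ is a \emph{refinement} of $\rho$ and
$\rho$ is an \emph{abstraction} of $\eta$. Two kinds of domain will occur.
\begin{itemize}
\item[--] The state domain $\rfm$ consists of the sets
  $\gamma(S)=\bigcup_{s\in S}M_{\downarrow s}$, for $S\subseteq\bS$.
\item[--] For $N\subseteq\bT$, the domain $\wp(N)$ is the closure
  $\lambda X.X\cap N$. In particular, $\{\varnothing\}$ is the trivial closure
  $\lambda X.\varnothing$.
\end{itemize}
A domain $\rho$ is \emph{complete} for a connective $\op$ if, for all
$X_1,\dots,X_n\subseteq\bT$,
\[
\rho(\op(X_1,\dots,X_n))=\rho(\op(\rho(X_1),\dots,\rho(X_n))).
\]

\subsection{Temporal languages}

A set $\Op$ of connectives generates the language $\Lang_\Op$ with grammar
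\[
\phi::=x\mid\op(\phi_1,\dots,\phi_n)\mid\mu x.\phi\mid\nu x.\phi
\qquad(\op\in\Op).
\]
Given a domain $\rho$ and an environment $\chi$ from variables to $\rho$, set
\[
\sem{x}^\rho\chi=\chi(x),\qquad
\sem{\op(\phi_1,\dots,\phi_n)}^\rho\chi=
\rho(\op(\sem{\phi_1}^\rho\chi,\dots,\sem{\phi_n}^\rho\chi)).
\]
The values of $\mu x.\phi$ and $\nu x.\phi$ are the least and the greatest
fixpoint of $\lambda Y\in\rho.\,\sem{\phi}^\rho\chi[x/Y]$. They are defined
when this map is total and has such a fixpoint. We do not require the map to
be monotone. The trace semantics $\sem{\cdot}$ is the case $\rho=\wp(\bT)$.

The domain $\rho$ is \emph{complete for $\Lang_\Op$} if, whenever
$\sem{\phi}\xi$ is defined, so is $\sem{\phi}^\rho(\rho\circ\xi)$, and
\[
\sem{\phi}^\rho(\rho\circ\xi)=\rho(\sem{\phi}\xi).
\]
Taking $\phi=\op(x_1,\dots,x_n)$ shows that $\rho$ is then complete for every
$\op\in\Op$. For a language or a set of connectives, $\Shell(\rho)$ is the
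smallest complete family containing $\rho$, and $\Core(\rho)$ is the largest
complete family contained in $\rho$, where only domains are considered and
provided these exist.

\section{Complete core and shell for temporal languages}\label{main}

\subsection{Negation and disjunction}

\begin{lemma}\label{single}
If $\rho$ is complete for $\neg$ or for $\cup$, then $\rho=\wp(N)$, where
$N=\rho(\bT)$.
\end{lemma}
\begin{proof}
Every member of $\rho$ is contained in $N$, and $\rho$ is closed under unions.
So it suffices to show that a trace $t$ with $\{t\}\notin\rho$ is not in $N$.
For such a trace $\rho(\{t\})=\varnothing$. Completeness for $\neg$,
respectively for $\cup$, gives
\[
N=\rho(\neg\varnothing)=\rho(\neg\{t\}),
\qquad\text{respectively}\qquad
N=\rho(\{t\}\cup\neg\{t\})=\rho(\varnothing\cup\rho(\neg\{t\})).
\]
In both cases $N\subseteq\neg\{t\}$.
\end{proof}

\subsection{Fixpoints}

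\begin{lemma}\label{split}
Let $\Op\subseteq\TT$. Suppose that $N\subseteq\bT$ contains every guard in
$\Op$, that $\nxt N=N$, and that $\rev N=N$ if $\rev\in\Op$. Then $\wp(N)$ is
complete for $\Lang_\Op$.
\end{lemma}
\begin{proof}
For $P\in\{N,\neg N\}$ and $\op\in\Op$ we have
\begin{equation}\label{local}
\op(X_1,\dots,X_n)\cap P=\op(X_1\cap P,\dots,X_n\cap P)\cap P.
\end{equation}
This is clear for constants, $\cup$ and $\neg$. It holds for $\nxt$ and $\rev$
because they come from permutations that map $P$ onto $P$. It holds for a
quantifier with guard $Q\subseteq N$ because $\forall(Q,X)$ is contained in $Q$
and depends only on $X\cap Q$.

Identify the poset $\wp(\bT)$ with $\wp(N)\times\wp(\neg N)$ through
$X\mapsto(X\cap N,X\setminus N)$, and write environments accordingly as
$\xi=(\xi_1,\xi_2)$. We show by induction on $\phi$ that
\[
\sem{\phi}\xi=\bigl(\sem{\phi}^{\wp(N)}\xi_1,\ \sem{\phi}^{\wp(\neg N)}\xi_2\bigr),
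\]
each side being defined exactly when the other is. The first component of this
equation is the required completeness.

Variables are immediate, and connectives are handled by \eqref{local}. For
$\mu x.\phi$ and $\nu x.\phi$, the inductive hypothesis says that the map
defined by $\phi$ on $\wp(\bT)$ is $f_1\times f_2$, where $f_1$ and $f_2$ are
the maps defined by $\phi$ on $\wp(N)$ and $\wp(\neg N)$. It is total iff both
are total, and its poset of fixpoints is the product of theirs. A product of
two posets has a least (greatest) element iff both factors have one, and that
element is then the pair of the two.
\end{proof}

\subsection{All the connectives}

The case $\Op=\TT$ of the following result is $(*)$.

\begin{theorem}\label{thm}
Let $\Op\subseteq\TT$ contain $\neg$ or $\cup$. Put $H=M^*$ if $\rev\in\Op$,
and $H=M$ otherwise.
\begin{itemize}
\item[{\rm (1)}] The only abstraction of $\rfm$ that is complete for
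  $\Lang_\Op$ is $\{\varnothing\}$. Hence
  $\Core_{\Lang_\Op}(\rfm)=\lambda X.\varnothing$.
\item[{\rm (2)}] Every refinement of $\rfm$ that is complete for $\Lang_\Op$
  contains $\wp(H)$. If all guards in $\Op$ are contained in $H$, as is
  automatic when $\rev\in\Op$, then
  $\Shell_{\Lang_\Op}(\rfm)=\lambda X.X\cap H$.
\end{itemize}
Both statements also hold with the set $\Op$ in place of the language
$\Lang_\Op$.
\end{theorem}
\begin{proof}
Let $\rho$ be complete for $\Op$. By Lemma~\ref{single}, $\rho=\wp(N)$ with
$N=\rho(\bT)$.

(1) By Hypothesis~\ref{hyp}(i), no singleton belongs to $\rfm$. So
$\rho\subseteq\rfm$ forces $N=\varnothing$. Conversely, $\{\varnothing\}$ is
complete for $\Lang_\Op$, because it has only one element.

(2) If $\rfm\subseteq\rho$, then $M\in\rho$, so $M\subseteq N$. If
$\rev\in\Op$, then $N=\rho(\rev\bT)=\rho(\rev N)\subseteq\rev N$, and applying
$\rev$ gives $\rev M\subseteq\rev N\subseteq N$. Thus $\wp(H)\subseteq\rho$.
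Conversely, $\wp(H)$ refines $\rfm$. If $H$ contains the guards, then $\wp(H)$
is complete for $\Lang_\Op$ by Lemma~\ref{split}, since $\nxt H=H$ by
Hypothesis~\ref{hyp}(ii), and $\rev(M^*)=M^*$.
\end{proof}

\section{Complete cores and shells for single connectives}\label{more}

\subsection{Negation and disjunction}

Take $\Op=\{\neg\}$ and $\Op=\{\cup\}$ in Theorem~\ref{thm}.

\begin{corollary}\label{bool}
$\Core_\neg(\rfm)=\Core_\cup(\rfm)=\lambda X.\varnothing$ and
$\Shell_\neg(\rfm)=\Shell_\cup(\rfm)=\lambda X.X\cap M$.
\end{corollary}

Three of these four equalities are Theorems~3.3, 3.20 and~3.21 of \cite{GR06}.
The remaining one contradicts Theorem~3.1 there, according to which
$\Shell_\neg(\rfm)$ does not exist. The following example locates the error,
which does not affect the proof of $(*)$ in that paper.

\begin{example}
The argument of \cite[Theorem~3.1]{GR06} uses a system with one state, so that
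$\bT=M$ can be identified with $\bZ$. Let $E$ be the set of even integers. The
argument needs the closure given by $\rho(\bZ)=\bZ$ and $\rho(X)=X\cap E$ for
$X\neq\bZ$ to be complete for $\neg$. However, for $X=\neg E$ we have
$\rho(\neg X)=E$, while $\rho(\neg\rho(X))=\rho(\bZ)=\bZ$. \ddef
\end{example}

\subsection{Next-time and time reversal}

These two connectives can be treated at once. The criterion below is a special
case of the one in \cite{GRS00} (see also \cite[Lemma~3.4]{GR06}), and we prove
it directly. We write $\Cl^\cup$ for closure under arbitrary unions.

\begin{theorem}\label{perm}
Let $g\in\{\nxt,\rev\}$. A domain $\rho$ is complete for $g$ iff
$g^{-1}Y\in\rho$ for all $Y\in\rho$. Consequently, for every domain $\rho$,
\[
\Core_g(\rho)=\{Y\mid\forall k\in\bN.\ g^{-k}Y\in\rho\},\qquad
\Shell_g(\rho)=\Cl^\cup\{g^{-k}Y\mid k\in\bN,\ Y\in\rho\}.
\]
\end{theorem}
\begin{proof}
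($\Rightarrow$) Let $Y\in\rho$ and $X=g^{-1}Y$. Then
$gX=\rho(gX)=\rho(g\rho(X))\subseteq g\rho(X)$, so $X\subseteq\rho(X)$, that is,
$X\in\rho$.

($\Leftarrow$) Given $X$, let $Y=\rho(gX)$. The set $g^{-1}Y$ belongs to $\rho$
and is contained in $X$, hence in $\rho(X)$. Thus $Y\subseteq g\rho(X)$, and so
$Y\subseteq\rho(g\rho(X))$. The opposite inclusion holds by monotonicity.

Since $g^{-1}$ preserves unions, the two displayed families are closed under
unions and under $g^{-1}$. They are the largest such family contained in
$\rho$ and the smallest one containing $\rho$.
\end{proof}

For the state domain these formulae become explicit, because
\[
\prv^k\gamma(S)=\{\tuple{i,\sigma}\in M\mid\sigma_{i-k}\in S\}
\qquad\text{and}\qquad
\rev(M_{\downarrow s})=(\rev M)_{\downarrow s}.
\]
The shell for next-time is therefore generated under unions by the sets
$\{\tuple{i,\sigma}\in M\mid\sigma_{i-k}=s\}$, for $k\in\bN$ and $s\in\bS$. For
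time reversal, the core is $\rfm\cap\rho^\forall_{\rev M}$ and the shell is
$\Cl^\cup(\rfm\cup\rho^\forall_{\rev M})$. This recovers Theorems~3.5, 3.10,
3.11, 3.16 and~3.19 of \cite{GR06}. Their Theorems~3.6 and~3.8 and
Corollary~3.17 follow as well.

\begin{corollary}
Let $\to$ be a relation on $\bS$ in which every state has a successor and a
predecessor, and let
$M=\{\tuple{i,\sigma}\mid\forall k\in\bZ.\ \sigma_k\to\sigma_{k+1}\}$.
\begin{itemize}
\item[{\rm (1)}] $\gamma(S)\notin\Core_\nxt(\rfm)$ iff, for some $k>0$, some
  state is reachable in exactly $k$ steps both from $S$ and from
  $\bS\setminus S$.
\item[{\rm (2)}] $\rfm$ is complete for $\nxt$ iff no state has two distinct
  predecessors.
\item[{\rm (3)}] $\rfm$ is complete for $\rev$ iff $\to$ is symmetric.
\end{itemize}
\end{corollary}
\begin{proof}
We use Theorem~\ref{perm} and the fact that every finite path extends to a
trace in $M$. A subset of $M$ fails to be in $\rfm$ iff it contains some, but
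not all, of the traces in some $M_{\downarrow s}$. For $\prv^k\gamma(S)$ this
says that $s$ is reachable in exactly $k$ steps both from $S$ and from
$\bS\setminus S$. Letting $k$ vary gives (1), and letting $S$ vary with $k=1$
gives (2). For (3), completeness implies $\rev M\in\rfm$, hence
$\rev M\subseteq M$, so $\to$ is symmetric. Conversely, symmetry gives
$\rev M=M$, hence $\rev\gamma(S)=\gamma(S)$ for all $S$.
\end{proof}

\subsection{Unrestricted quantification}

In the full $\mus$-calculus, $\forall$ is a binary connective. It is restricted
to fixed guards in \cite{GR06} because it is neither monotone nor antitone in
its first argument. Lemma~\ref{single} needs no such restriction.

\begin{theorem}\label{full}
The only domains that are complete for the full $\mus$-calculus are $\wp(\bT)$
and $\{\varnothing\}$. In particular, for this calculus $\wp(\bT)$ is the only
complete refinement of $\rfm$, and $\{\varnothing\}$ is its only complete
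abstraction.
\end{theorem}
\begin{proof}
Both domains are clearly complete. Let $\rho$ be complete. By
Lemma~\ref{single}, $\rho=\wp(N)$ with $N=\rho(\bT)$. Completeness for
$\forall$ and for $\nxt$ gives
\[
N=\rho(\forall(N,N))=\rho(\forall(\bT,N))\subseteq\forall(\bT,N),
\qquad
N=\rho(\nxt\bT)=\rho(\nxt N)\subseteq\nxt N.
\]
By the first inclusion, if $N$ meets $\bT_{\downarrow s}$ then it contains
$\bT_{\downarrow s}$. By the second, $\tuple{i,\sigma}\in N$ implies
$\tuple{i+1,\sigma}\in N$. Suppose that $N$ meets $\bT_{\downarrow s}$, and let
$s'$ be any state. Choose $\sigma$ with $\sigma_0=s$ and $\sigma_1=s'$. Then
$\tuple{0,\sigma}\in N$, so $\tuple{1,\sigma}\in N$, and so
$\bT_{\downarrow s'}\subseteq N$. Hence $N=\varnothing$ or $N=\bT$. The last
claim follows because $\rfm$ is neither of the two domains, by
Hypothesis~\ref{hyp}(i).
\end{proof}

\section{Conclusion}

The incompleteness of states w.r.t.\ traces has an elementary cause. Once
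negation or disjunction is present, a complete domain must represent on its own
every trace that occurs in one of its elements, and sets of states never
isolate a trace. The temporal connectives only determine which traces have to
be kept, and fixpoints impose no further condition on the resulting domain
$\wp(M^*)$. A complete domain that is not a full powerset must therefore give
up unrestricted negation and disjunction, as the complete fragments of
\cite{CC00} do.

\end{document}
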